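\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large \bf Attracting Stationary States of \\[1mm]
Polynomial Dissipative Quantum Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This Letter treats dissipative quantum systems whose equations are polynomial in coordinates and momenta. We find a necessary and sufficient condition for a pure state to be the only stationary state with finite moments of some such system. For any finite set of energy levels of a confining polynomial Hamiltonian, we give an explicit Lindblad equation whose stationary states are exactly the Hamiltonian stationary states on these levels. Its solutions converge exponentially in trace norm, uniformly in the initial state. Every state of finite stellar rank is a global attractor of a polynomial equation, whereas a cat state or a grid state never is. The catastrophes $A$, $D$, $E$ are realized by completely positive dynamics, and all their stationary states are classified.
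\end{abstract}

\noindent PACS 03.65.-w; 03.65.Yz

\noindent Keywords: Lindblad equation, Stationary states, Weyl algebra, Bifurcation

\section{Introduction}

Dissipation can preserve selected pure states of a quantum system. Tarasov \cite{T} studied equations whose dissipative terms contain functions $N_k$ of left and right multiplication by the Hamiltonian. He showed that an eigenstate of energy $E$ stays stationary if all $N_k(E,E)$ vanish, and he related this condition to catastrophe theory. The condition is only sufficient. It does not exclude other stationary states and gives no information on attraction. Complete positivity is established in \cite{T} only for an example in which every eigenstate is stationary.

In finite dimension any pure state can be made attracting \cite{Kraus}, and Ticozzi and Viola \cite{TV} found the exact condition for doing so by quasi-local dissipation. For oscillators, nonlinear loss selects Fock states \cite{MMK,Riv}. Zhao and Metelmann \cite{ZM} proposed for this purpose the Lindblad operators $a(a^\dagger a-n)$ and $a^\dagger(a^\dagger a-n)$. Convergence is proved for the operator $a^k-\alpha^k$ in \cite{ASR}, and generation theorems for polynomial equations are given in \cite{GMR}. Polynomial equations with a unique stationary state that encodes a computation are constructed in \cite{KMHM}, where the existence of a stationary state is also shown to be undecidable in general. Ground, excited and Gibbs states can be prepared with spectrally filtered operators \cite{DCL,LL,BRS}, which in general are not polynomial.

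Here we determine which pure states a polynomial equation can single out (Theorem 1). We then classify the stationary states, and prove uniform exponential convergence, for Lindblad equations built from an arbitrary confining Hamiltonian (Theorem 2). For bound states of such Hamiltonians this gives a necessary and sufficient condition for global attraction (Theorem 3). To our knowledge these three results are new. The Hilbert space is never truncated.

\section{Polynomial systems and their stationary states}

Let $\hbar=1$ and $\cH=L^2(\mathbb{R}^s)$, and let $\cS\subset\cH$ be the Schwartz space. We denote by $\cA$ the algebra of polynomials in $q_i,p_i$ acting on $\cS$. We put $a_i=(q_i+ip_i)/\sqrt2$ and $N=\sum_i a_i^\dagger a_i$. Operator inequalities are understood on $\cS$, and $c,c'$ are positive constants that may change from line to line.

A polynomial system is an equation
\be \label{pol}
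\frac{d}{dt}\rho_t=\Lambda\rho_t ,\qquad
\Lambda\rho=\sum_k A_k\rho B_k^\dagger ,\qquad A_k,B_k\in\cA ,
\ee
with a finite sum. It has Lindblad form if
\[
\Lambda\rho=-i[H_0,\rho]+\sum_L\cD[L]\rho ,\qquad
\cD[L]\rho=L\rho L^\dagger-\tfrac12(L^\dagger L\rho+\rho L^\dagger L),
\]
where $H_0\in\cA$ is symmetric and $L$ runs over a finite family in $\cA$. A semigroup solves (\ref{pol}) if its generator agrees with $\Lambda$ on the operators $\kb{u}{v}$ with $u,v\in\cS$.

A state $\rho$ is called regular if $\Tr\rho N^m<\infty$ for all $m$. In this case $A\rho^{1/2}$ is a Hilbert--Schmidt operator for each $A\in\cA$. The eigenvectors of $\rho$ with nonzero eigenvalues lie in $\cS$, and $\Lambda$ may be applied term by term to the spectral expansion of $\rho$. A regular state is stationary if $\Lambda\rho=0$. When a semigroup $T_t$ has been constructed, any state with $T_t\rho=\rho$ for all $t$ is called stationary. A state is supported in a subspace if its eigenvectors with nonzero eigenvalues lie there. It is faithful if its kernel is zero.

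\section{Bound states of confining Hamiltonian systems}

Assign positive weights $w_1,\dots,w_{2s}$ to the components of $z=(q,p)$. The monomial $z^\alpha$ has weight $w\cdot\alpha$. The weight of an operator is the largest weight in its Weyl symbol, and the terms of this weight form its principal part. Reordering produces only terms of lower weight, so principal parts multiply.

We call a symmetric $H\in\cA$ \emph{confining} if, for some weights and some $\gamma_i>0$, its principal part $h$ satisfies
\be \label{conf}
\cE h:=\sum_{i=1}^s\gamma_i\Bigl(q_i\frac{\partial h}{\partial q_i}
+p_i\frac{\partial h}{\partial p_i}\Bigr)>0\qquad (z\ne0).
\ee
Let $d>0$ be the weight of $H$. Since $h(0)=0$, integration along the flow of $\cE$ gives $h>0$ for $z\neq0$. On the $j$-th axis $h$ is a positive multiple of an even power of $z_j$, so $2w_j\le d$.

Condition (\ref{conf}) holds if the part of highest degree of a nonconstant $H$ is positive definite. This covers harmonic oscillators, driven Kerr oscillators and finite repulsive Bose--Hubbard systems. It also holds for $H=p^2/2+U(q)$ if the leading form of the polynomial $U$ is positive definite of degree $2k$. In that case the coordinates get weight $1$ and the momenta get weight $k$.

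We need two facts about operators of this kind.

(A) \emph{Let $A,B\in\cA$ be symmetric. If $A$ has weight $d>0$ and positive principal part for $z\ne0$, and $B$ has weight at most $d$, then $B\le cA+c'$.}

Indeed, for large $c$ the principal part of $cA-B$ is positive for $z\neq0$. The antinormal symbol $b$ of $cA-B$ has the same principal part, so it is bounded below. Expansion in coherent states gives $cA-B=\pi^{-s}\int b(\alpha)\kb{\alpha}{\alpha}\,d^{2s}\alpha\ge\inf b$.

(B) \emph{Let the Weyl symbol $b$ of $B\in\cA$ satisfy, for some $0<\delta\le1$ and all large $|z|$,
\be \label{hyp}
|b|\ge c|z|^2,\qquad |\partial^\alpha b|\le c_\alpha|b|\,|z|^{-\delta|\alpha|}.
\ee
If $u$ is a tempered distribution and $Bu\in\Dom N^m$ with $m\ge0$, then $u\in\Dom N^{m+1}$.}

This is Shubin's global regularity theorem \cite[\S25]{Sh}. It applies to $B^\dagger$ as well. By iteration, every solution $u\in\cH$ of $B^\dagger u=\lambda u$ lies in $\cS$. Hence a symmetric $B$ with property (\ref{hyp}) is essentially self-adjoint, and its resolvent is compact because $\Dom B\subset\Dom N$. If instead ${\rm Re}\langle u,Bu\rangle\le0$ on $\cS$, then $1-B$ has dense range and the closure of $B$ generates a contraction semigroup. In both cases $\bigcap_n\Dom B^n=\cS$, and the graph norms of the powers $B^n$ define the topology of $\cS$. We use the same letter for an operator and its closure.

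Let us check (\ref{hyp}) for $H$. Put $\Omega=1+\sum_j|z_j|^{1/w_j}$ and $\delta=\min w_j/\max w_j$. A polynomial $f$ of weight at most $e$ obeys
\be \label{der}
|\partial^\alpha f|\le c_\alpha\Omega^{e-w\cdot\alpha}
\le c'_\alpha\Omega^e|z|^{-\delta|\alpha|}\qquad(|z|\ge1).
\ee
For large $|z|$ the symbol of $H$ is comparable to $\Omega^d\ge c|z|^2$, so (\ref{hyp}) holds. Thus $H$ is bounded below and has discrete spectrum, and its eigenvectors lie in $\cS$. A finite linear combination of these eigenvectors will be called a \emph{bound state} of $H$.

\section{Criterion for pure stationary states of dissipative systems}

For a nonzero subspace $D\subset\cS$ we define its annihilator and its \emph{hull} by
\[
\Ann D=\{A\in\cA:\ AD=0\},\qquad
\widehat D=\{\varphi\in\cS:\ A\varphi=0\ \text{ for all }A\in\Ann D\}.
\]
The hull of a vector $\psi$ is the hull of $\mathbb{C}\psi$. It plays the role that the intersection of local supports plays in \cite{TV}. We show that the states on $\widehat D$ are forced to be stationary together with those on $D$, and that no others are.

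Suppose that $\Lambda\kb{\psi}{\psi}=0$ for all $\psi\in D$. By polarization $\Lambda\kb{\psi}{\psi'}=0$ for $\psi,\psi'\in D$. Applying this operator to a vector $\chi$, we find
\[
\sum_k\langle B_k\psi',\chi\rangle A_k\in\Ann D .
\]
Hence $\Lambda\kb{\varphi}{\psi'}=0$ for $\varphi\in\widehat D$. The same argument for the adjoint equality replaces $\psi'$ by any $\varphi'\in\widehat D$. So all regular states supported in $\widehat D$ are stationary. Positivity of the evolution was not used.

Now we construct a Lindblad equation with no other regular stationary states. If $\Ann D=0$, we take $\Lambda=0$. Otherwise the left ideal $\Ann D$ has finitely many nonzero generators $Y_j$, because $\cA$ is Noetherian \cite{Cou}. The operator
\be \label{F}
F=\sum_jY_j^\dagger Y_j
\ee
has degree $m\ge1$, and its kernel in $\cS$ is $\widehat D$. Commutation with a real linear combination $x$ of the $q_i,p_i$ acts on Weyl symbols as a directional derivative, up to a factor $i$. Choose a direction on which the leading form of $F$ does not vanish. Then the $m$-fold commutator is a nonzero number $\mu$:
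\be \label{ad}
\sum_{j=0}^m(-1)^j\binom mj x^{m-j}Fx^j=\mu .
\ee
We set
\be \label{L0}
\Lambda=\cD[F]+\sum_{k=1}^{2m+1}\cD[Fx^kF].
\ee
All regular states supported in $\widehat D$ are stationary for (\ref{L0}).

Conversely, let $\rho$ be regular and stationary. The Lindblad operators in (\ref{L0}) are symmetric, so
\[
0=\Tr(\rho\,\Lambda\rho)=-\tfrac12\sum_L\|L\rho-\rho L\|_2^2 .
\]
Let ${\cal V}\subset\cS$ be an eigenspace of $\rho$ with nonzero eigenvalue. It is finite-dimensional and invariant under each $L$. The space ${\cal U}=F{\cal V}$ is the orthogonal complement of ${\cal V}\cap\ker F$ in $\cal V$. The range of $F$ is orthogonal to $\ker F$, and therefore
\be \label{U}
Fx^n{\cal U}\subset{\cal U}
\ee
for $0\le n\le2m+1$. For larger $n$ write $n=n_1+n_2$ with $n_1,n_2>m$. Equation (\ref{ad}) gives
\[
\mu Fx^n=\sum_{j=0}^m(-1)^j\binom mj(Fx^{n_1+m-j})(Fx^{n_2+j}).
\]
All exponents on the right are less than $n$, so (\ref{U}) holds for every $n$ by induction.

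Apply (\ref{ad}) to $x^nu$ with $u\in{\cal U}$. By (\ref{U}), all vectors $x^nu$ lie in the finite-dimensional space $\sum_{j\le m}x^j{\cal U}$. Hence a nonzero polynomial in $x$ annihilates $u$. Since $x$ has no eigenvectors, $u=0$. Thus $F{\cal V}=0$, that is, ${\cal V}\subset\widehat D$. We have proved the following.

\begin{theorem}
Let $D\subset\cS$ be a nonzero subspace. If all pure states in $D$ are stationary for a polynomial system, then so are all regular states supported in $\widehat D$. There is a polynomial Lindblad equation whose regular stationary states are exactly these. In particular, a unit vector $\psi\in\cS$ gives the only regular stationary state of some polynomial system if and only if its hull is $\mathbb{C}\psi$.
\end{theorem}

An auxiliary system does not remove this obstruction. Suppose that $\Lambda(\rho\otimes\sigma)=\sum_kA_k\rho B_k^\dagger\otimes\sigma_k$ for a fixed auxiliary state $\sigma$. Each auxiliary matrix element of this expression has the form (\ref{pol}). So if $\kb\psi\psi\otimes\sigma$ is stationary, then $\kb\varphi\varphi\otimes\sigma$ is stationary for every unit vector $\varphi$ in the hull of $\psi$.

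\section{Attracting stationary states of dissipative systems}

Equation (\ref{L0}) settles uniqueness, but we make no claim that it attracts. For attraction we use friction whose strength vanishes at selected energies.

Let $H$ be confining, with $d$ and $\gamma_i$ as in (\ref{conf}). Let $C_1,\dots,C_l\in\cA$ be commuting symmetric operators of weight at most $d$, whose real linear span contains $H$ and the Hamiltonian $H_0$. Let $g$ be a real polynomial of degree $r\ge1$, and let $\nu>0$. We consider
\be \label{main}
\Lambda\rho=-i[H_0,\rho]+\sum_{j=1}^l\cD[C_j]\rho
+\sum_{i=1}^s\gamma_i\Bigl((\nu+1)\cD[a_ig(H)]+\nu\cD[a_i^\dagger g(H)]\Bigr)\rho .
\ee
The \emph{basic case} is $H_0=H$, $l=1$, $C_1=\sqrt\kappa H$ with $\kappa>0$. It belongs to the class of equations in \cite{T}. We denote by $P$ the finite-rank projector on $\ker g(H)$, and put $Q=1-P$.

We find the long-time behaviour in six steps. The Lyapunov and invariant-subspace methods that we use go back to \cite{CF,FR}. The task is to verify their conditions without knowing the eigenvectors of $H$.

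\medskip
\noindent\emph{1) Construction of the evolution.}
Let $L$ run over the Lindblad operators of (\ref{main}), with the rates included. Put
\[
K=\sum_LL^\dagger L=\sum_jC_j^2+g(H)Mg(H),\qquad G=-iH_0-\tfrac12K ,
\]
where $M=\sum_i\gamma_i((\nu+1)a_i^\dagger a_i+\nu a_ia_i^\dagger)$.

The Weyl symbol of $g(H)Mg(H)$ is a finite sum of products of derivatives of the three symbols. The term without derivatives is comparable to $\Omega^{2rd}|z|^2$ for large $|z|$. By (\ref{der}), each derivative improves this bound by a factor $|z|^{-\delta}$. The symbols of $C_j^2$ and $H_0$ have weight at most $2d$, so they are of lower order. Thus $K$ and $G$ satisfy (\ref{hyp}). It follows that $K$ is self-adjoint, and that $e^{tG}$ is a contraction semigroup whose orbits starting in $\cS$ are smooth curves in $\cS$. The identity
\be \label{diss}
\sum_L\|Lu\|^2=-2\,{\rm Re}\langle u,Gu\rangle
\ee
extends each $L$ continuously to $\Dom G$. The same is then true of $H$ and $H_0$.

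The minimal semigroup of Davies \cite{Dav,CF} is a strongly continuous, completely positive, trace-nonincreasing solution of the equation. It is given by $T_t\rho=\sum_{n\ge0}\rho_t^{(n)}$, where
\be \label{dys}
\rho_t^{(0)}=e^{tG}\rho\,e^{tG^\dagger},\qquad
\rho_t^{(n+1)}=\sum_L\int_0^te^{(t-\tau)G}L\rho_\tau^{(n)}L^\dagger e^{(t-\tau)G^\dagger}d\tau .
\ee

\medskip
\noindent\emph{2) Energy estimate and conservation of probability.}
Choose $W=H+{\rm const}\ge1$. It commutes with $H_0$, $C_j$ and $g(H)$. Hence
\[
\Lambda^\dagger W=g(H)\,\Theta\,g(H),\qquad
\Theta=\sum_i\gamma_i\bigl((\nu+1)\cD[a_i]^\dagger+\nu\cD[a_i^\dagger]^\dagger\bigr)W .
\]
The symbol of $\Theta$ is obtained from that of $W$ by applying
\[
-\tfrac12\cE+\tfrac14(2\nu+1)\sum_i\gamma_i(\partial_{q_i}^2+\partial_{p_i}^2).
\]
Its principal part is $-\cE h/2$, so (A) gives $\Theta\le c'-cW$. The functional calculus of $H$ now gives the first of the inequalities
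\be \label{lyap}
\Lambda^\dagger W\le c'-cW^{2r+1},\qquad K\le c'W^{2r+1}.
\ee
The second follows from (A), since $M$ has weight at most $d$.

Let $\rho=\kb uu$ with a unit vector $u\in\cS$, and let $\sigma_t^{(m)}=\sum_{n\le m}\rho_t^{(n)}$. All vectors that occur in (\ref{dys}) lie in $\cS$. For $X\in\cA$ we may therefore differentiate $\Tr X\rho^{(n)}_t$ and sum over $n\le m$. The result is
\be \label{bal}
\Tr X\sigma_t^{(m)}+\sum_L\int_0^t\Tr L^\dagger XL\rho_\tau^{(m)}d\tau
=\Tr X\rho+\int_0^t\Tr(\Lambda^\dagger X)\sigma_\tau^{(m)}d\tau .
\ee
Take $X=W$, drop the nonnegative integral on the left, and let $m\to\infty$. This gives
\be \label{en}
\Tr WT_t\rho+c\int_0^t\Tr W^{2r+1}T_\tau\rho\,d\tau\le\Tr W\rho+c't .
\ee
By (\ref{lyap}) and (\ref{en}), the series $\sum_m\int_0^t\Tr K\rho_\tau^{(m)}d\tau$ converges. Its terms tend to zero, so (\ref{bal}) with $X=1$ yields $\Tr T_t\rho=1$. By linearity and continuity, $T_t$ preserves the trace.

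\medskip
\noindent\emph{3) Compactness.}
The left side of (\ref{en}) is lower semicontinuous in $\rho$, and $\cS$ is a form core for $W$. Hence (\ref{en}) extends to pure states of finite energy, and then to all states of finite energy. By Jensen's inequality, $y(t)=\Tr WT_t\rho$ satisfies
\[
y(t)-y(t')\le\int_{t'}^t(c'-cy^3)\,d\tau\qquad(0\le t'\le t).
\]
So $y$ does not exceed the solution $v$ of $\dot v=c'-cv^3$, $v(0)=y(0)$. Indeed, if $y(t)>v(t)$, we get a contradiction by letting $t'$ tend to the supremum of the earlier times at which $y\le v$, along such times.

The value $v(1)$ is bounded by a constant $E_*$ independent of $v(0)$. By lower semicontinuity, $\Tr WT_1\rho\le E_*$ for \emph{every} state $\rho$. Since $W$ has compact resolvent, the states with $\Tr W\rho\le E_*$ form a compact set in trace norm. Therefore $T_1$ is a compact operator on the trace class.

A strongly continuous semigroup that is compact at some time splits into a finite-dimensional part and a part that decays exponentially in norm \cite[Sec.~V.3]{EN}. A contraction semigroup has no Jordan blocks on the imaginary axis. Thus, in operator norm,
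\be \label{dec}
T_t=\sum_\omega e^{i\omega t}\Pi_\omega+O(e^{-\varepsilon t}),\qquad\varepsilon>0,
\ee
with finitely many real $\omega$ and finite-rank spectral projectors $\Pi_\omega$. The projector $\Pi_0$ is the limit of the time averages of $T_t$, so it maps states to stationary states.

\medskip
\noindent\emph{4) Invariant subspaces.}
Call a closed subspace $\cM$ invariant if $T_t$ preserves the set of states supported in it. We claim that \emph{an invariant subspace orthogonal to $P\cH$ is either $\{0\}$ or $\cH$.}

Every term in (\ref{dys}) is positive. The term $n=0$ shows that $e^{tG}\cM\subset\cM$. The term $n=1$ has a continuous integrand for $u\in\Dom G$, and it shows that $Lu\in\cM$ for $u\in\cM\cap\Dom G$. In particular $Hu$ and $H_0u$ lie in $\cM$.

The resolvent $R=(\lambda-G)^{-1}$, $\lambda>0$, maps $\cM$ into $\cM\cap\Dom G$. By (\ref{diss}),
\[
\|H_0Rv\|^2\le c\,{\rm Re}\langle Rv,v\rangle\le c\|v\|^2/\lambda .
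\]
For large $\lambda$ the self-adjoint operator
\[
(\lambda+K/2)^{-1}=R\sum_{n\ge0}(iH_0R)^n
\]
therefore preserves $\cM$. Hence the orthogonal projector $J$ on $\cM$ commutes with $K$, and so it maps $\cS$ continuously into $\cS$.

Now $(1-J)HJ=0$ on $\cS$. By symmetry $J$ commutes with $H$ on $\cS$. If $Hu=Eu$ and $Ju\ne0$, then $Ju$ is an eigenvector of $H$ orthogonal to $P\cH$, so $g(E)\neq0$. Consequently
\[
a_iJu=g(E)^{-1}a_ig(H)Ju\in\cM ,
\]
and likewise $a_i^\dagger Ju\in\cM$. Eigenfunction expansions of Schwartz vectors converge in $\cS$, so $(1-J)a_iJ=(1-J)a_i^\dagger J=0$ on $\cS$. Taking adjoints, we see that $J$ commutes with all $a_i$ and $a_i^\dagger$. Then $J$ multiplies the vacuum by a number, and it multiplies every Fock vector by the same number. This proves the claim.

\medskip
\noindent\emph{5) The case $P\neq0$.}
The space $P\cH$ has an orthonormal basis with $C_ju_k=c_{jk}u_k$ and $H_0u_k=e_ku_k$. Equation (\ref{main}) gives
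\be \label{block}
T_t\kb{u_k}{u_n}=\exp\Bigl(-i(e_k-e_n)t-\frac t2\sum_j(c_{jk}-c_{jn})^2\Bigr)\kb{u_k}{u_n}.
\ee
So the positive contraction $T_t^\dagger Q$ vanishes on $P\cH$. It follows that $T_t^\dagger Q\le Q$ and $T_t^\dagger P-P=Q(T_t^\dagger P)Q$.

The subspace $\bigcap_{t\ge0}\ker T_t^\dagger P$ is invariant by the semigroup law, and it is orthogonal to $P\cH$. By step 4 it is zero. For a stationary state $\sigma$ we have
\[
0=\Tr\sigma(T_t^\dagger P-P)=\Tr (Q\sigma Q)\,T_t^\dagger P
\]
for all $t$, and hence $Q\sigma Q=0$.

For any state $\rho$, the function $\Tr QT_t\rho$ is nonincreasing, and its time average tends to $\Tr Q\Pi_0\rho=0$. Thus
\[
\|T_t\rho-P(T_t\rho)P\|_1\le2(\Tr QT_t\rho)^{1/2}\to0 .
\]
By linearity, every $\xi$ in the range of some $\Pi_\omega$ satisfies $\xi=P\xi P$. By (\ref{block}), such a $\xi$ commutes with all $C_j$. It then commutes with $H_0$, so only $\omega=0$ occurs in (\ref{dec}).

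\medskip
\noindent\emph{6) The case $P=0$.}
Here we use a standard Perron--Frobenius argument. The support of a stationary state is invariant, so by step 4 every stationary state is faithful. The positive and negative parts of a stationary Hermitian operator are stationary, because $T_t$ preserves positivity and trace. Their supports are orthogonal, so one of them vanishes. Hence there is exactly one stationary state $\sigma$. The projector $\Pi_0$ has rank one, and the fixed points of $T_t^\dagger$ are scalars.

If $\Pi_\omega\neq0$, there is a bounded $X\ne0$ with $T_t^\dagger X=e^{i\omega t}X$. The Schwarz inequality gives $T_t^\dagger(X^\dagger X)\ge X^\dagger X$. Both sides have the same mean in the faithful state $\sigma$, so they are equal. Thus $X^\dagger X$ is a positive scalar, and $X^n\neq0$ for all $n$. Equality in the Schwarz inequality implies $T_t^\dagger(YX)=(T_t^\dagger Y)(T_t^\dagger X)$ for all bounded $Y$ \cite{Choi}. Therefore $T_t^\dagger X^n=e^{in\omega t}X^n$. The sum in (\ref{dec}) is finite, so $\omega=0$.

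\medskip
These steps prove the following.

\begin{theorem}
Equation (\ref{main}) is solved by a completely positive trace-preserving semigroup $T_t$. There are $c,\varepsilon>0$ such that every state $\rho$ has a stationary limit $\rho_\infty$ with
\be \label{exp}
\|T_t\rho-\rho_\infty\|_1\le c\,e^{-\varepsilon t}\qquad(t\ge0).
\ee
If $g$ vanishes at some eigenvalue of $H$, the stationary states are exactly the states that are supported in $\ker g(H)$ and commute with all $C_j$. Otherwise there is exactly one stationary state, and it is faithful.
\end{theorem}

In the basic case with $P\neq0$, the stationary states are precisely those stationary states of the Hamiltonian system that occupy only levels with $g(E)=0$. Any finite nonempty set of levels can be selected. The constants in (\ref{exp}) do not depend on the initial state, which may have infinite energy.

We can also select states inside a degenerate level, or superpositions of different levels. Let $D\ne0$ be a finite-dimensional space of bound states of $H$. Choose $g$ with $g(H)D=0$, take $F$ from (\ref{F}), and put
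\[
H'=g(H)^{2n}+F .
\]
For large $n$ the principal part of $H'$ is a positive multiple of $h^{2nr}$, so $H'$ is confining. Both terms are nonnegative and $g(H)\in\Ann D$, so $\ker H'=\widehat D$. We apply the basic case of Theorem 2 to $H'$ and the polynomial $E\mapsto E$. Together with Theorem 1 this gives our last general result.

\begin{theorem}
Let $D\neq0$ be a finite-dimensional space of bound states of a confining Hamiltonian. There is a polynomial Lindblad equation that satisfies (\ref{exp}) and whose stationary states are exactly the states supported in $\widehat D$. In particular, a bound state $\psi$ attracts all states under a semigroup solving some polynomial system if and only if its hull is $\mathbb{C}\psi$. In that case the system can be chosen in Lindblad form, with uniform exponential attraction.
\end{theorem}

\section{Dissipative systems with oscillator, cat and grid stationary states}

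Let us apply the criterion to three families of states.

1) Let $E_n$ be a nondegenerate level of a confining $H$, and take $g(E)=E-E_n$ in the basic case. Then the corresponding eigenstate attracts every state. For $H=a^\dagger a$ the friction operators are those of \cite{ZM}. The same formula stabilizes any excited state of a quartic or double-well oscillator. Only the energy has to be known.

2) Consider a finite superposition
\be \label{sup}
\psi=\sum_{j=1}^n\psi_j ,\qquad\psi_j=f_j(q)e^{\Phi_j(q)} .
\ee
Here the $f_j$ are nonzero polynomials. The $\Phi_j$ are distinct complex quadratic polynomials without constant term, and the real parts of their Hessians are negative definite. The operators $b_{ji}=\partial_i-\partial_i\Phi_j$ satisfy
\be \label{b}
b_{ji}(fe^{\Phi_k})=\bigl(\partial_if+f\,\partial_i(\Phi_k-\Phi_j)\bigr)e^{\Phi_k}.
\ee

First, $\psi$ is a bound state. For fixed $j$ the linear parts of the symbols of the $b_{ji}$ vanish together only at $z=0$. So $X_j=\sum_i(b_{ji}^{m_j})^\dagger b_{ji}^{m_j}$ has a positive definite leading form. It annihilates $fe^{\Phi_j}$ when $\deg f<m_j$. Choosing $m_1,\dots,m_n$ in turn, we get $X\psi=0$ for $X=X_n\cdots X_1$. The operator $X^\dagger X$ is confining and annihilates $\psi$.

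Next, the hull of $\psi_j$ is $\mathbb{C}\psi_j$. Indeed, let $ue^{\Phi_j}$ belong to it. High powers of the $b_{ji}$ annihilate $\psi_j$, so $u$ is a polynomial. The annihilators $f_jb_{ji}-\partial_if_j$ then show that $u/f_j$ is constant.

Finally, for $k\neq j$ choose $i$ with $\partial_i(\Phi_j-\Phi_k)\neq0$. By (\ref{b}), a power of $b_{ki}$ removes the $k$-th term of (\ref{sup}) and leaves the $j$-th term nonzero. In this way we isolate a nonzero polynomial times $e^{\Phi_j}$. We reduce it to $e^{\Phi_j}$ with the $b_{ji}$ and multiply by $f_j$. This gives $R_j\in\cA$ with $R_j\psi=\psi_j$. It also shows that no sum of the form (\ref{sup}) vanishes. Hence $A\psi=0$ implies $A\psi_j=0$, and each $\psi_j$ lies in the hull of $\psi$. Conversely, let $\varphi$ lie in this hull. Then $R_j\varphi$ lies in the hull of $\psi_j$, and $\varphi=\sum_jR_j\varphi$. So the hull of $\psi$ is the $n$-dimensional span of $\psi_1,\dots,\psi_n$.

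By Theorem 3, \emph{the state (\ref{sup}) is the global attractor of a polynomial Lindblad equation if and only if $n=1$.} The states with $n=1$ are the states of finite stellar rank \cite{CMG}. They include all finite superpositions of Fock states, in any number of modes. On the other hand, a polynomial system that fixes the cat state $|\alpha\rangle+|{-\alpha}\rangle$, $\alpha\neq0$, fixes all superpositions of $|\alpha\rangle$ and $|{-\alpha}\rangle$. The degeneracy known for two-photon dissipation \cite{ASR} is thus unavoidable at every degree, even without parity symmetry.

3) Consider a finite-energy grid state \cite{GKP},
\[
\psi(q)=e^{-\beta q^2}\sum_{n\in\mathbb{Z}}e^{-\eta(q-n\ell)^2},\qquad\beta,\eta,\ell>0 .
\]
This function is entire. Up to constant factors, the shift by $\ell$ multiplies it by $e^{-2\beta\ell q}$, and the shift by $\tau=i\pi/(\eta\ell)$ multiplies it by $e^{-2(\beta+\eta)\tau q}$. So its annihilator is preserved by the substitutions
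\[
(q,\partial)\mapsto(q+\ell,\ \partial-2\beta\ell),\qquad
(q,\partial)\mapsto(q+\tau,\ \partial-2(\beta+\eta)\tau).
\]
Each substitution changes an operator by terms of lower degree. A nonzero annihilating operator of least degree would therefore be invariant under both. The two translations are linearly independent over $\mathbb{C}$, so this operator would be a constant, which is impossible. The hull of $\psi$ is thus all of $\cS$. \emph{A polynomial system that fixes this grid state fixes every regular state.} Nonpolynomial operators, such as those of \cite{Sel}, are necessary for its exact stabilization.

\section{Bifurcations and catastrophes of Lindblad equations}

Let $H_k=\omega_k(a_k^\dagger a_k+\frac12)$ with $\omega_k>0$, $k=1,\dots,s$. Following \cite{T}, we describe the stationary energies by a real polynomial potential $V(x)$, where $x_k=E_k-E_k^0$.

Suppose that the $x_k$ have rational weights $0<v_k\le\frac12$ for which the principal part $V_0$ of $V$ has weight one and has no real critical point except zero. This holds for the catastrophes $A_{\pm n}$, $D_{\pm n}$, $E_{\pm6}$, $E_7$, $E_8$ at all values of their parameters. Up to a nondegenerate quadratic form in the remaining variables, their principal parts are
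\[
\pm x_1^{n+1},\quad x_1^2x_2\pm x_2^{n-1},\quad x_1^3\pm x_2^4,\quad
x_1^3+x_1x_2^3,\quad x_1^3+x_2^5 ,
\]
and all the unfolding monomials have weight less than one.

Choose positive integers $m_k$ such that $d=2m_k(1-v_k)$ does not depend on $k$, and put
\[
H=\sum_{k=1}^s\bigl[(\partial_kV)(H_1-E_1^0,\dots,H_s-E_s^0)\bigr]^{2m_k}.
\]
Give $q_k$ and $p_k$ the weight $v_k/2$, and take $\gamma_k=v_k/2$. The principal part $h$ is positive for $z\ne0$, and Euler's identity gives $\cE h=d\cdot h$. So $H$ is confining. The weight of $H_k$ is $v_k<d$. We may therefore use (\ref{main}) with
\[
H_0=\sum_kH_k ,\qquad\{C_j\}=\{H,H_1,\dots,H_s\},\qquad g(E)=E .
\]
Its coefficients depend polynomially on the parameters of the catastrophe.

Theorem 2 now describes every parameter value. If some critical points of $V$ lie on the lattice $E_k=\omega_k(n_k+\frac12)$, $n_k=0,1,\dots$, the stationary states are exactly the mixtures of the corresponding Fock states. If none does, there is a single stationary state, and it is faithful. In both cases all solutions converge exponentially.

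\section{Stationary states at the fold}

For the fold a simpler equation suffices. Take the basic case of (\ref{main}) with
\[
H=\omega\bigl(a^\dagger a+\tfrac12\bigr),\qquad g(E)=(E-E^0)^2-\lambda .
\]
There are three possibilities.

If neither root $E^0\pm\sqrt\lambda$ is an oscillator level, there is no pure stationary state, and one faithful state attracts all others. This includes all $\lambda<0$.

If exactly one level is a root, the corresponding Fock state attracts all states.

If two levels $n_1\ne n_2$ are roots, then
\[
E^0=\frac\omega2(n_1+n_2+1),\qquad\lambda=\frac{\omega^2}4(n_1-n_2)^2 ,
\]
as in \cite{T}. The stationary states form the segment between $\kb{n_1}{n_1}$ and $\kb{n_2}{n_2}$. To retain the coherence between these levels, we apply the basic case to the confining operator $g(H)$ and the polynomial $E\mapsto E$. The stationary states then fill the Bloch ball of a qubit, and every solution converges to a point of this ball.

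\section{Conclusion}

The hull determines which pure states a polynomial dissipative system can separate. All regular states on the hull of a stationary vector are stationary, and a Lindblad equation exists with no other regular stationary states. For bound states of confining Hamiltonians, the states on the hull can be made uniformly and exponentially attracting. For equation (\ref{main}) in the basic case, the sufficient condition of \cite{T} becomes a complete description of the pure stationary states.

Two questions remain open. The rate $\varepsilon$ comes from a compactness argument, and we have no estimate of its dependence on the levels or on the number of modes. For Schwartz vectors with one-dimensional hull that are not bound states of a confining Hamiltonian, we have proved uniqueness among regular states, but not attraction.

\end{document}
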